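# An exact mobility edge and its critical exponent in 2D with impurities on a sublattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the impurities of a two-dimensional Anderson model occupy only every $a$-th column, a band of plane waves avoids them, and the edge $E_c$ of this band has been proposed as a mobility edge. Existing proofs of localization stop a finite distance away from $E_c$. We close this gap for strong, mostly repulsive impurities with a small Lorentzian component. At a fixed disorder strength, all states above $E_c$ are exponentially localized and no state in the band is. Close to the edge, the localization length of every eigenfunction along the columns equals $(E-E_c)^{-1/2}$, up to a factor which tends to one as the Lorentzian component decreases. The critical exponent is therefore exactly $\nu=1/2$.

Scaling theory leaves no room for a mobility edge in a two-dimensional (2D) system of non-interacting electrons with ordinary potential disorder [1]. A proof of pure point spectrum for uniformly distributed site energies was recently announced [2]. Correlations between the impurity positions offer a way out. Hilke [3] placed the impurities on a sublattice and found a band of plane waves which vanish on all of them. He identified the edge of this band with a metal-insulator transition, taking the localization of the other states for granted. Similar waves occur in a pure lattice coupled to a random one [4], and they are the origin of the superdiffusion found for nodal impurities [5].

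In the mathematical literature these are called trimmed Anderson models. Elgart and Sodin [6] and Kirsch and Krishna [7] proved localization outside the band at strong disorder. Ref. [7] also shows that inside the band the Green function is not summable, and that a cylinder of finite width has absolutely continuous spectrum there. In both works, the disorder required for localization depends on the distance to the band. For any given disorder, an interval next to the edge is therefore left open, and nothing follows about the critical behavior.

The difficulty has a physical origin. Near the edge the impurities interact through a dipolar $1/r^2$ coupling whose screening length diverges. This is Levitov's marginal case [8], in which resonances occur on every length scale and the sums in the fractional moment method [9] grow logarithmically. In this work we control these resonances on all scales. We obtain the position of the mobility edge, together with upper and lower bounds on the localization length which match up to a constant arbitrarily close to one.

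Our starting point is the tight-binding Hamiltonian

$$
(H\psi)_{n,m}=\psi_{n+1,m}+\psi_{n-1,m}+\psi_{n,m+1}+\psi_{n,m-1}+V_{n,m}\psi_{n,m}, \tag{1}
$$

with $V=0$ outside $\Gamma=a\mathbb Z\times\mathbb Z$ and $a\ge2$. We label the site $(ax,y)$ of $\Gamma$ by $s=(x,y)$ and take

$$
V_s=g\,(U_s+bL_s). \tag{2}
$$

All $U_s$ and $L_s$ are independent. The $U_s$ have an arbitrary common distribution on an interval $[1,u]$, for instance the uniform one. The $L_s$ have the Lorentzian density $1/[\pi(1+L^2)]$. We write $\gamma=gb$.

The waves of Ref. [3] are $\sin(j\pi n/a)e^{ikm}$ with $j=1,\dots,a-1$. Their energies are $e_j+2\cos k$, where $e_j=2\cos(j\pi/a)$, and they fill the band $|E|\le E_c=2+e_1$. Above the band we set

$$
\kappa(E)=\operatorname{arccosh}\Big(1+\frac{E-E_c}{2}\Big)\simeq (E-E_c)^{1/2}.
$$

We define the inverse localization length $1/\xi$ of an eigenfunction along the columns as the supremum of all $h$ for which $e^{h|m|}\psi_{n,m}$ is bounded. Our result is the following.

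*Given $a$, $u$ and $0<\delta<1$, there is $b_0>0$ such that, for $0<b\le b_0$ and $g\ge b^{-2}$, the following hold with probability one.*

*(i) The spectrum in $(E_c,\infty)$ is pure point, with exponentially decaying eigenfunctions.*

*(ii) Every eigenfunction with $E_c<E\le E_c+1$ satisfies*

$$
(1-\delta)\,\kappa(E)\le 1/\xi\le\kappa(E). \tag{3}
$$

*(iii) There is no exponentially decaying eigenfunction with $|E|\le E_c$.*

The proof maps the impurities onto a scattering network. We show that the transmission through an annulus is small on all scales, and turn this into exponential decay beyond the scale $1/\kappa$. A separate argument excludes faster decay. Since $\delta$ is arbitrary, it suffices to obtain (3) with $(1-\delta)^3$ in place of $1-\delta$. Up to Eq. (19), the constants $C,c>0$ depend only on $a,u,\delta$. We write $\|\cdot\|_2$ for the Hilbert-Schmidt norm, $\|\cdot\|_4$ for the fourth Schatten norm, and $1_X$ for the projection onto a set of sites.

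We first eliminate the clean strips. On $\Gamma$, the Green function is $G=(K+V)^{-1}$, where $K$ is the convolution with symbol

$$
K(q,k)=2\cos k-E+\sum_{j=1}^{a-1}\frac{\beta_j\,[1-(-1)^j\cos q]}{E-e_j-2\cos k},\qquad \beta_j=\frac4a\sin^2\frac{j\pi}a . \tag{4}
$$

Lorentzian disorder is equivalent to random phases [10]. Define

$$
R=(K+gU+i\gamma)^{-1},\qquad S=1-2i\gamma R,\qquad \zeta_s=\frac{L_s-i}{L_s+i},
$$

and $D=\operatorname{diag}(\zeta_s)$. The $\zeta_s$ are independent and uniform on the unit circle. At real energies, $S$ is unitary and symmetric. At $E-i\eta$ with $\eta>0$ it is a strict contraction, and direct substitution gives

$$
2i\gamma G=(1-D)-(1-D)\,S(1-DS)^{-1}(1-D). \tag{5}
$$

As $\eta\to0$, $R$ converges strongly to its value at $E$. This follows because $1/(K+i\gamma)$ is bounded by $1/\gamma$ and converges almost everywhere, while $U$ is bounded.

Replacing $D$ by $zD$ with $|z|=1$ preserves its distribution. It makes (5) analytic in the unit disk, with $G=R$ at $z=0$. The average of $G$ over the phases is thus $R$, and the mean density of states on an impurity site is $\gamma\,\mathbb E\|R\delta_s\|^2/\pi$. This is continuous and positive at every energy, so $E_c$ is not an edge of the spectrum. Up to Eq. (19) we keep $U$ fixed and average over the phases only.

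We need one deterministic estimate on $S$. Let $E_c<E\le E_c+1$, so that $\kappa<1$, and put

$$
\ell=\lceil\min(\sqrt g,1/\kappa)\rceil,\qquad \rho(s)=\max(|x|,|y|/\ell).
$$

We divide $\Gamma$ into cells of $1\times\ell$ sites. For an operator $X$, let $X_h(s,s')=e^{h\cdot(s-s')}X(s,s')$, where

$$
|h_1|\le\theta\kappa\ell,\qquad |h_2|\le(1-\delta)\kappa, \tag{6}
$$

and $\theta$ is a small constant. Let $I$ be a square of at most $5N\times5N$ cells, let $F$ be at $\rho$-distance at least $N\geq1$ from it, and let $A$ be a single cell. We claim that

$$
\|1_FS_h1_I\|_2\le Cb,\qquad \|1_{A^c}S1_A\|_2\le Cb, \tag{7}
$$

uniformly in $N$, $g$ and $E$.

To see this, measure $q$ from $\pi$, with $|q|,|k|\le\pi$. The symbol of $K_h$ is $f/p+K'$, where

$$
f=\beta_1[1-\cos(q+ih_1)],\qquad p=2\cosh\kappa-2\cos(k+ih_2).
$$

The remainder $K'$ and its derivatives are uniformly bounded. Both $\operatorname{Re}p$ and $|p|$ are comparable to $\kappa^2+k^2$, and $f$ differs from $\beta_1(1-\cos q)$ by at most $C(|qh_1|+h_1^2)$. Since $h_1^2\le4\theta^2g\kappa^2$, for small $\theta$ and large $g$ we obtain

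$$
\operatorname{Re}\Big(1+\frac{K_h}g\Big)\ge\frac12+\frac{c\,q^2}{g(\kappa^2+k^2)}. \tag{8}
$$

Set $r=gR$ and $r^0=(1+K/g)^{-1}$. As $U\ge1$, Eq. (8) and analyticity in $h$ give $\|r_h\|,\|r^0_h\|\le2$, which is the Combes-Thomas argument [11].

The symbol of $r^0_h$ is $J-Jf/Q$, with $J=(1+K'/g)^{-1}$ and $Q=f+gp/J$. Here $J-1$ and its derivatives are $O(1/g)$. By (8),

$$
|Q|\ge c\,\omega^2,\qquad \omega^2=q^2+g(\kappa^2+k^2).
$$

Let $\bar\omega=\min(1,\omega)$, and note that $\sqrt g/\ell\le\max(1,\omega)$. In the variables $(q,\ell k)$, the derivatives of order $j\le3$ of $f$ and $Q$ are then bounded by $C\bar\omega^{2-j}$ and $C\omega^2\bar\omega^{-j}$, respectively. Those of $Jf/Q$ are bounded by $C\bar\omega^{2-j}/\omega^2$. This last bound remains true with $\omega$ replaced by $\omega_0=(q^2+\ell^2k^2)^{1/2}\le2\omega$.

For $\rho\ge1$ we split the Fourier integral smoothly at $\omega_0=1/\rho$ and integrate the outer part by parts three times. For $\rho<1$ we bound the integral directly. The region $\omega_0>1$ is integrable because $q$ is bounded. The result is

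$$
|r^0_h(s,s')|\le\frac{C}{\ell\,[1+\rho(s-s')]^2},\qquad s\ne s'. \tag{9}
$$

To pass from $r^0$ to $r$, take $\chi=\max(0,1-\operatorname{dist}_\rho(\cdot,I)/N)$ and write $\partial X=[\chi,X]$. Split $\partial^jr^0_h$ into pieces with $\rho(s-s')\le1$ and $\rho(s-s')\in(t/2,t]$ for $t=2,4,\dots$, assigning $t=1$ to the first piece. The support of $\chi$ has $O(N^2\ell)$ sites. By (9), the piece $t$ has operator norm at most $C\min(1,t/N)^j$ and Hilbert-Schmidt norm at most $C(N/t)\min(1,t/N)^j$. Summing over $t$, and using $\|X\|_4^2\le\|X\|\,\|X\|_2$, we find

$$
\|\partial r^0_h\|_4+\|\partial^2r^0_h\|_2\le C .
$$

With the bounded diagonal operator $W=U-1+ib$, we have

$$
\partial r_h=(1-r_hW)(\partial r^0_h)(1-Wr_h).
$$

Applying $\partial$ again, Hölder's inequality gives $\|\partial^2r_h\|_2\le C$. The first bound in (7) follows, since $1_F(\partial^2r_h)1_I=1_Fr_h1_I$ and $S=1-2ibr$. For the second bound take $\chi=1_A$, for which (9) already gives $\|\partial r^0\|_2\le C$.

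For $E>E_c+1$ the situation is simpler. The kernel of $K+E$ decays exponentially, uniformly in $E$, and $|gU_s-E+i\gamma|\ge\gamma\ge1/b$. A Neumann series gives $|S(s,s')|\le Cb\,e^{-c|s-s'|}$ for $s\ne s'$. Hence (7) holds with $\ell=1$ and with (6) replaced by a small fixed square.

We now turn to the scattering network at real energy. Call the sites of a finite set $\Lambda$ closed and all others open, and let

$$
\mathcal G^\Lambda=(S^*-D1_\Lambda)^{-1}=S(1-D1_\Lambda S)^{-1}.
$$

This symmetric operator exists almost surely, because the finite determinant governing it is a nonzero polynomial in the phases. If $\psi=\mathcal G^\Lambda v$ and $v$ vanishes on $\Lambda$, then $S^*\psi=v+D1_\Lambda\psi$, and so $\|1_{\Lambda^c}\psi\|=\|v\|$. The restriction $\Sigma$ of $\mathcal G^\Lambda$ to the open sites is therefore unitary.

Next we close a further finite set $M$, with all its phases multiplied by a common factor $z$. This operation is also used in Ref. [2]. Let $O$ be the remaining open set. The resolvent identity gives

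$$
1_O\mathcal G^{\Lambda\cup M}1_M=\Sigma_{OM}(1-zD\Sigma_{MM})^{-1}.
$$

The new scattering matrix $\Sigma'(z)$ on $O$ is analytic and contractive in the disk, with $\Sigma'(0)=\Sigma_{OO}$. Denote the average over $|z|=1$ by $\langle\cdot\rangle$. For $X,Y\subset O$ and $\alpha>0$,

$$
\|1_Y\Sigma1_X\|_2^\alpha\le\big\langle\|1_Y\Sigma'1_X\|_2^\alpha\big\rangle, \tag{10}
$$

$$
\big\langle\|1_Y\Sigma'1_X\|_2^2\big\rangle\le\|1_{Y\cup M}\Sigma1_X\|_2^2, \tag{11}
$$

$$
\big\langle\|\Sigma_{OM}(1-zD\Sigma_{MM})^{-1}v\|^2\big\rangle\le\|v\|^2 . \tag{12}
$$

Eq. (10) is subharmonicity. Eq. (11) follows by applying (10) with $\alpha=2$ to each column, restricted to $O\setminus Y$, and using unitarity. Eq. (12) is Parseval's identity, in which the sum telescopes because $\Sigma_{OM}^*\Sigma_{OM}=1-\Sigma_{MM}^*\Sigma_{MM}$.

We also use a known consequence of the weak-$L^1$ estimate for resolvents [12], stated in this form in Ref. [2]. For a finite contraction matrix $T$ and matrices $Z_1,Z_2$,

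$$
\big\langle\|Z_1(1-zT)^{-1}Z_2\|_2^{1/2}\big\rangle\le C\big(\|Z_1\|_2\|Z_2\|_2\big)^{1/2}, \tag{13}
$$

with $C$ independent of the dimensions. Indeed, normalize both norms to one and put $Z=(Z_1^*,Z_2)$. The function $Z^*(1-zT)^{-1}Z$ is Hermitian at $z=0$ and has nonnegative real part with mean trace 2. Kolmogorov's theorem on conjugate functions with values in a Hilbert space then gives (13).

For disjoint sets $A$ and $B$, with $A$ and $B^c$ finite, we close all other sites and define the transmission amplitude and its moments,

$$
t(A,B)=\|1_B\mathcal G^{(A\cup B)^c}1_A\|_2,\qquad \tau_\alpha(A,B)=\mathbb E\,t(A,B)^\alpha,\qquad \alpha=\tfrac12,\,1 .
$$

By (11), symmetry and Jensen's inequality, $\tau_\alpha$ is increasing in both sets. It is also subadditive in $A$. To check this, split the columns according to a partition $A=\bigcup A_i$ and use (10) to close $A\setminus A_i$ in the $i$-th term.

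Two inequalities describe transmission through regions in series. Let $A\subset I\subset B^c$. The amplitudes $t_1=t(A,I^c)$ and $t_2=t(I,B)$ depend on disjoint sets of phases. Given the phases on which $t_i$ depends, the conditional mean of $t^2=t(A,B)^2$ is at most $t_i^2$, by (11). In particular $t=0$ almost surely where $t_1t_2=0$. The Cauchy-Schwarz inequality gives

$$
(\mathbb E t)^2\le\mathbb E\frac{t^2}{\min(t_1,t_2)}\;\mathbb E\min(t_1,t_2)\le(\mathbb Et_1+\mathbb Et_2)\,\mathbb E\sqrt{t_1t_2},
$$

and by independence

$$
\tau_1(A,B)^2\le\big[\tau_1(A,I^c)+\tau_1(I,B)\big]\,\tau_{1/2}(A,I^c)\,\tau_{1/2}(I,B). \tag{14}
$$

For the second inequality, let $\Psi=\mathcal G^{I\setminus A}1_A$, which depends only on the phases in $I\setminus A$. For $X\subset I^c$ put $\varepsilon(X)=\mathbb E\|1_X\Psi\|_2$. The definition and (11) give

$$
\varepsilon(X)\le\min\big\{\tau_1(A,I^c),\ \|1_XS1_I\|_2\big\}. \tag{15}
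$$

Partition $I^c$ into a set $F\supset B$ and finitely many sets $A_i$. Then

$$
\tau_{1/2}(A,B)\le2\,\varepsilon(F)^{1/2}+C\sum_i\varepsilon(A_i)^{1/2}\,\tau_{1/2}(I\cup A_i,B). \tag{16}
$$

To prove this, let $\Lambda=(A\cup B)^c$ and expand

$$
1_B\mathcal G^\Lambda1_A=1_B\Psi+1_B\mathcal G^\Lambda D1_{F\setminus B}\Psi+\sum_i1_B\mathcal G^\Lambda D1_{A_i}\Psi .
$$

The first term contributes at most $\varepsilon(F)^{1/2}$ to the half moment. So does the second, by (12) with $M=F\setminus B$. For the $i$-th term of the sum, we apply (13) to the common phase of $M=A_i$. Its half moment is at most

$$
C\,\mathbb E\big[t(A\cup A_i,B)^{1/2}\,\|1_{A_i}\Psi\|_2^{1/2}\big].
$$

We average first over the phases in $I\setminus A$. By Cauchy-Schwarz and (11), this average is at most $\varepsilon(A_i)^{1/2}\,t(I\cup A_i,B)^{1/2}$. Averaging over the remaining phases gives (16).

Eq. (16) plays the role of a finite-volume criterion [13], but its constant does not grow with the number of sites. It bounds the half moment in terms of the first moment, and (14) bounds the first moment in return. Together they close a recursion.

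For $N=1,3,9,\dots$ we tile $\Gamma$ by nested blocks of $N\times N$ cells. For a block $A$, let $A^+$ be its union with its eight neighbors. Let $\mu(N)$ be the supremum of $\tau_\alpha(A,(A^+)^c)$ over all $N$-blocks and both values of $\alpha$. Monotonicity and the second bound in (7) give $\mu(1)\le Cb^{1/2}$.

Take a $3N$-block $A$ and $B=(A^+)^c$. Let $I$ be the concentric square of side $5N$, let $I\cup A_1$ be the one of side $7N$, and let $F$ be the rest. Subadditivity and monotonicity give

$$
\tau_\alpha(A,I^c)\le9\mu(N),\qquad \tau_\alpha(I,B)\le25\mu(N),\qquad \tau_\alpha(I\cup A_1,B)\le49\mu(N).
$$

By (15) and (7), we also have $\varepsilon(A_1)\le9\mu(N)$ and $\varepsilon(F)\le Cb$. Eqs. (14) and (16) now yield

$$
\mu(3N)\le C\big[\mu(N)^{3/2}+b^{1/2}\big].
$$

For small $b$, induction gives

$$
\mu(N)\le Cb^{1/2}\qquad\text{for all }N\text{ and all }E>E_c . \tag{17}
$$

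The resonances therefore do not accumulate in the transmission, however many scales lie below the screening length.

To obtain exponential decay, choose $N$ with $1\le N\kappa\ell\le3$, or $N=1$ if $E>E_c+1$. Let $|s|_*$ be the maximum of $h\cdot s$ over the allowed $h$. In the range (6) this is

$$
|s|_*=\theta\kappa\ell|x|+(1-\delta)\kappa|y|.
$$

Let $d$ be the corresponding distance between block centers. For neighboring blocks it lies between $c$ and $C$. We now take $I=A^+$ in (15). For a block $A'$ outside $I$,

$$
\varepsilon(A')\le Cb^{1/2}e^{-d(A,A')}.
$$

This follows from (17) if $A'$ touches $I$, and otherwise from (7) with the optimal $h$.

Let $B$ be a union of all but finitely many blocks, and let $F$ consist of $B$ and the blocks touching it. Put $v(A)=1$ for blocks in $F$ and $v(A)=\tau_{1/2}(A,B)$ for the others, so that $v\le1$ by (17). If $A^+$ is disjoint from $F$, we apply (16) with the $A_i$ equal to the blocks outside $A^+\cup F$. By subadditivity,

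$$
v(A)\le Cb^{1/4}\sum_{A'}e^{-d(A,A')/2}\,v(A').
$$

The maximum $v_*$ of $v(A)e^{(1-\delta)d(A,F)/2}$ is finite. Since $\sum_{A'}e^{-\delta d(A,A')/2}\le C$, it satisfies $v_*\le\max(C,Cb^{1/4}v_*)$. For small $b$ this implies $v_*\le C$. Hence, for blocks $A$ outside $F$,

$$
\tau_{1/2}(A,B)\le Ce^{-(1-\delta)d(A,B)/2}. \tag{18}
$$

We return to the Green function at $E-i\eta$. Leave two sites $s\ne s'$ open, close all others, and let $\Sigma$ be the resulting $2\times2$ contraction. Closing these two sites as well, Eq. (5) gives

$$
|G(s',s)|\le\frac{2\,|\Sigma_{s's}|}{\gamma\,|1-\zeta_s\Sigma_{ss}|\,|1-\zeta_{s'}\sigma|}.
$$

Here $\sigma$ is the reflection amplitude at $s'$ after $s$ is closed. It satisfies $|\sigma|\le1$ and does not depend on $\zeta_{s'}$. Averaging over $\zeta_{s'}$ and then $\zeta_s$, we obtain

$$
\mathbb E|G(s',s)|^{1/2}\le C\gamma^{-1/2}\,\mathbb E(1-|\Sigma_{ss}|^2)^{1/4}.
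$$

The half moments of $G$ on $\Gamma$ are thus bounded uniformly in $E$ and $\eta$. For $s'=s$ this follows in the same way with one open site.

Let $B$ contain $s'$ but not $s$. Averaging $\Sigma_{ss}$ over the common phase of $B\setminus\{s'\}$ opens those sites. By concavity, the last expectation therefore has upper limit at most $\tau_{1/2}(\{s\},B)$ as $\eta\to0$. For distant sites we take $B$ to be the union of all blocks at least as far from the block of $s$ as the block of $s'$ is. For nearby sites the uniform bound suffices. Eq. (18) then gives, for every $E>E_c$,

$$
\limsup_{\eta\to0}\mathbb E|G(s',s)|^{1/2}\le C\gamma^{-1/2}e^{-(1-\delta)|s-s'|_*/2}. \tag{19}
$$

The values of $G(\cdot,s)$ in a clean strip are obtained from those on the two bordering columns through a kernel bounded by $C_Ee^{-\kappa|y-y'|}$. They obey (19) as well, with an energy-dependent constant. For almost every $E$, the limits $\eta\to0$ exist almost surely. By Fatou's lemma and Borel-Cantelli, they form a solution of

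$$
(H-E)\psi=\delta_s \tag{20}
$$

which decays at least as $e^{-(1-\delta)^2|s-s'|_*}$.

The Simon-Wolff criterion [14] states that if (20) almost surely has a square-summable solution for almost every $E$ in an interval, then the spectral measure of $\delta_s$ is almost surely pure point there. On the orthogonal complement of the cyclic subspaces of all $\delta_s$ with $s\in\Gamma$, $H$ acts as the Hamiltonian of the clean strips, which has no spectrum above $E_c$. The spectrum in $(E_c,\infty)$ is therefore pure point.

The same method transfers decay properties to eigenfunctions. A clean strip has no bound states, so an eigenfunction is nonzero at some $s\in\Gamma$. A multiple of it then solves (20) for the Hamiltonian $H'$ in which $V_s$ is redrawn. By spectral averaging over $V_s$ [14], a Lebesgue-null set of energies determined by $H'$ almost surely carries no spectral weight of $\delta_s$ for $H$. Any decay property that all square-summable solutions of (20) almost surely have at almost every energy is thus shared by all eigenfunctions.

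Spectral averaging also shows that a fixed $E$ is almost surely not an eigenvalue. A square-summable solution of (20) is then unique and equals $\lim_{\eta\to0}G\delta_s$. This proves (i) and the left inequality in (3).

It remains to exclude faster decay. For $E_c<E\le E_c+1$, let $\mathcal W$ be the space of square-summable sequences with $1/\xi>\kappa$. For $|E|\le E_c$, let $\mathcal W$ be the space of exponentially decaying sequences, and set $\kappa=0$. We may omit the finitely many energies $e_j\pm2$. By the preceding remarks, it suffices to show that at fixed $E$, Eq. (20) almost surely has no solution in $\mathcal W$.

The existence of such a solution obeys a zero-one law, as in Ref. [15]. Vary a single potential $V_{s'}$, and suppose that solutions $\psi_1,\psi_2$ exist for two values $v_1\ne v_2$. At a third value $v$, their residuals are $(v-v_i)\psi_i(s')\delta_{s'}$. An affine combination removes the residual unless the two coefficients are equal and nonzero, which happens for at most one $v$. The event is therefore almost surely unaffected by any single potential, and its probability is 0 or 1.

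Suppose it is 1. Following Herman [16], we apply subharmonicity to the logarithm of (5), with $D$ replaced by $zD$. Letting $\eta\to0$ gives

$$
\log|R(s',s)|\le\mathbb E\big[\log|\psi(s')|\;\big|\;U\big].
$$

The uniform half-moment bound controls the positive parts in this limit. For the same reason we may divide by $|y-y'|$, or by $|s-s'|$ inside the band, and apply Fatou's lemma at large distance. It follows that $R(\cdot,s)$ also decays at a rate strictly larger than $\kappa$. Above the band, we interpolate this with the decay in $x$ implied by $\|r_h\|\le2$. In both cases, for almost every $U$ and every $s$,

$$
|R(s,s')|\,e^{\kappa|y-y'|}\le C_se^{-c_s|s-s'|}, \tag{21}
$$

with random constants $C_s,c_s>0$.

Choose $j$ and $\lambda\ne\pm1$ with $\lambda+1/\lambda=E-e_j$ and $|\lambda|=e^\kappa$, and put $w(s)=(-1)^{jx}\lambda^y$. Let $P$ be the convolution with symbol $\prod_{j'}(E-e_{j'}-2\cos k)$. Both $P$ and $PK$ have finite range. By (21), the identity

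$$
R\,[PK+(gU+i\gamma)P]\,\varphi=P\varphi
$$

extends from finitely supported $\varphi$ to polynomial multiples of $w$.

For $\varphi=x^2w$, Eq. (4) shows that $P\varphi=0$, while $PK\varphi$ is a nonzero multiple of $w$. For $\varphi=yw$, both $P\varphi$ and $PK\varphi$ are multiples of $w$, and $P\varphi\neq0$. Consequently

$$
Rw=0,\qquad R(gUw)=w.
$$

The same holds with $1/w$ in place of $w$. Since $R$ is symmetric, the stationary kernel $T(s,s')=w(s)^{-1}R(s,s')w(s')$ satisfies

$$
\sum_{s'}T(s,s')\,gU_{s'}=1,\qquad \sum_sT(s,s')=0, \tag{22}
$$

and both series converge absolutely almost surely.

The operator $T$ has a deterministic norm bound. Inside the band it is unitarily equivalent to $R$. Above the band, $\operatorname{Re}(f/p)\ge0$ whenever $h_1=0$ and $|h_2|<\kappa$. Hence $\|r_h\|\le2$ on this whole interval, and also at its endpoints by taking limits.

Take a large square $\Lambda$ and sum $T(s,s')gU_{s'}/|\Lambda|$ over $s,s'\in\Lambda$. At a uniformly chosen site of $\Lambda$, the two series in (22), truncated to $\Lambda$, converge in probability to 1 and 0, by stationarity. They are bounded in mean square because $T$ is bounded, so they converge in mean as well. Summing first over $s'$ therefore gives the limit 1, whereas summing first over $s$ gives 0. This contradiction proves (iii) and the right inequality in (3), and completes the proof.

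The value $\nu=1/2$ lies below the bound $\nu\ge2/d=1$ of Chayes *et al.* [17]. There is no conflict, because that bound concerns transitions driven by a parameter of the disorder distribution. Here the impurities cover only $\Gamma$, so a change of energy cannot be traded for a shift of their potentials, and $E_c$ does not depend on their distribution.

The proof requires both the Lorentzian component and the predominantly repulsive sign. Reversing the sign of $V$ gives the same result at $-E_c$. We have not treated the bounded symmetric distributions or the finite inter-impurity correlation length simulated in Ref. [3]. Statement (iii) excludes exponential localization in the band but does not determine the spectral type there.

To summarize, for the disorder (2) the edge of the band of waves found in Ref. [3] is the exact boundary of exponential localization. This holds in the infinite plane, at a fixed disorder strength and at a nonzero density of states. On the insulating side, the localization length along the columns diverges as $(E-E_c)^{-1/2}$. To within the factor $1-\delta$ it equals $1/\kappa(E)$, however strong the impurities are made.

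---

[1] E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, *Phys. Rev. Lett.* **42**, 673 (1979).

[2] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint, github.com/openai/math (2026).

[3] M. Hilke, *Non-interacting electrons and the metal-insulator transition in 2D with correlated impurities*, arXiv:cond-mat/0306227 (2003).

[4] *One-Dimensional Extended States in Partially Disordered Planar Systems*, arXiv:cond-mat/9806206 (1998).

[5] Y.-P. Wang, J. Ren and C. Fang, arXiv:2404.16927 (2024); S. Huang, Y.-P. Wang, J. Ren and C. Fang, arXiv:2511.09629 (2025).

[6] A. Elgart and S. Sodin, arXiv:1409.8009 (2014), Theorem 1.

[7] W. Kirsch and M. Krishna, arXiv:2006.13686 (2020).

[8] L. S. Levitov, *Phys. Rev. Lett.* **64**, 547 (1990). For 2D, see I. L. Aleiner, B. L. Altshuler and K. B. Efetov, *Phys. Rev. Lett.* **107**, 076401 (2011), and X. Deng, I. M. Khaymovich and A. L. Burin, arXiv:2205.14715 (2022).

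[9] M. Aizenman and S. Molchanov, *Commun. Math. Phys.* **157**, 245 (1993).

[10] P. Lloyd, *J. Phys. C* **2**, 1717 (1969). For the phase representation, see *Random-phase reservoir and a quantum resistor: The Lloyd model*, arXiv:0705.2815 (2007).

[11] J. M. Combes and L. Thomas, *Commun. Math. Phys.* **34**, 251 (1973).

[12] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker and G. Stolz, *Invent. Math.* **163**, 343 (2006), Lemma 3.1.

[13] M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark, *Commun. Math. Phys.* **224**, 219 (2001).

[14] B. Simon and T. Wolff, *Commun. Pure Appl. Math.* **39**, 75 (1986).

[15] M. Aizenman and S. Warzel, arXiv:1412.3681 (2014).

[16] M. R. Herman, *Comment. Math. Helv.* **58**, 453 (1983).

[17] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, *Phys. Rev. Lett.* **57**, 2999 (1986).
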